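\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\oo}{\mathbf{o}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Which return-time distributions occur?]{\textbf{Which return-time
distributions occur in an infinite measure preserving system?}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37A40; Secondary 28D05, 37A05, 37A50.}
\keywords{infinite invariant measure, return-time distribution, Kac' formula,
multiple Rokhlin towers, skyscraper templates, wandering rate}

\begin{abstract}
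By Alpern's multiple tower theorem, Kac' formula and periodicity are the only
constraints on the return-time distribution of a set in an ergodic automorphism
of a non-atomic probability space. We characterize the return-time distributions
of an arbitrary conservative ergodic automorphism of an infinite measure space.
Apart from periodicity, the only obstructions are inequalities for subadditive
functions of the return time, and they are unaffected by passing to factors or
extensions. If there is a minimal wandering rate which is regularly varying of
index $1-\alpha$, $\alpha\in(0,1]$, the criterion is explicit and depends on this
rate alone. It provides a sharp substitute for Kac' formula, which says exactly
how small a set with a given return law can be. We also prove that a sequence
$(m_n)$ occurs in every infinite ergodic automorphism iff it is aperiodic and
$\liminf N^{-1}\sum_{n\le N}nm_n>0$. This completes results of Eigen, Hajian and
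Prasad on universal skyscraper templates.
\end{abstract}
\maketitle

\section{Introduction}

For ergodic automorphisms of a non-atomic probability space, the relation between
the size of a set and the law of its return time is completely understood. Kac'
formula fixes the mean, and by a theorem of Alpern \cite{Al1}, \cite{Al2} every
aperiodic law with that mean occurs.

If the invariant measure is infinite, Kac' formula only says that the mean is
infinite. Rechberger and Zweim\"uller \cite{RZ} have shown that no function of the
measure of a set controls the size of its return time throughout the space.
Accordingly, the limit theory of \cite{PSZ}, \cite{RZ}, \cite{BT} deals with
sequences of sets which shrink inside a good reference set.

In this article we go back to the underlying question and determine which
return-time distributions a given infinite system has. The sets may lie anywhere
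in the space, and their distributions are prescribed exactly.
\medskip

\noindent\textbf{General setup.} An \emph{automorphism} will be an invertible,
conservative, ergodic, measure preserving map $T$ of a standard non-atomic
$\sigma$-finite space $(X,\mathcal A,\mu)$ with $\mu(X)=\infty$. An
\emph{extension} of $T$ is an invertible measure preserving map $T'$ of a standard
$\sigma$-finite space $(X',\mu')$, together with $\pi:X'\to X$ such that
$\pi\circ T'=T\circ\pi$ and $\mu'\circ\pi^{-1}=\mu$. Extensions need not be
ergodic. They are non-atomic and aperiodic, and by Maharam's recurrence theorem
they are conservative (see \cite{A0} for such background). A \emph{sweep-out set}
is one which is met by almost every orbit.

Let $\varphi_E(x):=\inf\{n\ge1:T^nx\in E\}$. The \emph{return-time distribution}
of a set $E$ of positive, possibly infinite, measure is the sequence $m(E)$ given by
\[
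m_n(E):=\mu(E\cap\{\varphi_E=n\}),\qquad n\in\N=\{1,2,\dots\}.
\]
If $\mu(E)<\infty$, it records both $\mu(E)$ and the \emph{return law} of $E$,
that is, the law of $\varphi_E$ under $\mu_E:=\mu(E\cap\cdot\,)/\mu(E)$. The same
notation is used in extensions. A sweep-out set $E$ cuts almost every orbit into
\emph{gaps} $\{T^kx:0\le k<\varphi_E(x)\}$, $x\in E$, and the gaps of length $n$
fill a set of measure $nm_n(E)$.

A \emph{template} is a sequence $m=(m_n)_{n\ge1}$ in $[0,\infty)$ with
$\sum_n nm_n=\infty$. We say that $T$ \emph{admits} $m$ if $m=m(E)$ for some $E$.
A sequence is \emph{aperiodic} if $\gcd\{n:m_n>0\}=1$. Inequalities between
sequences are termwise, $e_n$ is the unit mass at $n$, and
\[
\pr fm:=\sum_{n\ge1}f(n)m_n,\qquad \ell_N(m):=\sum_{n\le N}nm_n,\qquad
w_N(m):=\sum_{n\ge1}\min(n,N)\,m_n,
\]
with the convention $0\cdot\infty=0$.
\medskip

\noindent\textbf{Wandering rates.} For $0<\mu(Y)<\infty$ the \emph{wandering rate}
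is
\[
w_N(Y):=w_N(m(Y))=\mu\Bigl(\bigcup_{k=0}^{N-1}T^{-k}Y\Bigr).
\]
It satisfies $w_N(Y)\nearrow\infty$ and $w_N(Y)/N\searrow0$. The set $Y$ has
\emph{minimal wandering rate} if $\liminf_N w_N(A)/w_N(Y)\ge1$ whenever
$0<\mu(A)<\infty$. This notion goes back to Thaler's work \cite{T}, and every
pointwise dual ergodic system has such sets \cite{AZ}. We write $\mathcal R_\rho$
for the class of sequences which are regularly varying of index $\rho$.
\medskip

\noindent\textbf{The results of \cite{EHP} and \cite{HL}.} Eigen, Hajian and
Prasad \cite{EHP} called a sequence in $[0,\infty]$ a \emph{universal skyscraper
template} if every automorphism admits it. They showed that an aperiodic sequence
is universal if it has an infinite entry or is bounded away from zero, and that
summable sequences are not universal. These results do not decide the non-summable
sequences which tend to zero. Nor do they describe the sets of finite measure in a
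given system.

For such sets, Hoareau and Le Ma\^itre \cite{HL} proved that $T$ admits $m$ as
soon as some $A$ has $m_n(A)<m_n$ for every $n$. They deduced that any two
conservative aperiodic systems share the return-time distribution of some small
set. In the opposite direction, a minimal wandering rate imposes a necessary
condition. We will see that this condition is not sufficient.
\medskip

\noindent\textbf{Outline of results.} Theorem \ref{T_general} characterizes the
aperiodic templates admitted by an arbitrary automorphism. The periodic case
reduces to this one (Remark \ref{R_periodic}). As a consequence, a system and its
ergodic extensions admit the same aperiodic templates, and factors of quasi-finite
automorphisms are quasi-finite (Corollary \ref{C_general}).

We then evaluate the criterion in two situations. Theorem \ref{T_universal}
identifies all universal templates. Theorem \ref{T_regular} gives an explicit
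answer for systems with a regularly varying minimal wandering rate of index less
than one, and Corollary \ref{C_regular} derives the counterpart of Kac' formula.
This covers the natural extensions of all systems with $\alpha>0$ considered in
\cite{RZ}, see Section \ref{S_examples}.

Two limitations should be noted. Our constructions use invertibility. Also, in the
barely recurrent case $\alpha=0$ Theorem \ref{T_general} applies, but we do not
have a closed form of its criterion.

The proof uses Baire category in a space of joinings, a method due to Burton and
Rothstein (see \cite{BKS}). Randomness is removed in the manner of Dvoretzky, Wald
and Wolfowitz \cite{DWW}. The role of subadditive functions as dual variables is
familiar from integer programming \cite{G}.

\section{How to recognize a return-time distribution}\label{S_results}

\noindent\textbf{Prescribing return times in finite measure systems.} We will use
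Alpern's theorem in the following form (\cite{Al1}, see also \cite{EP}). It is
shown in \cite{Al2} that finite support is not needed.
\medskip

\noindent\textbf{Theorem A (Multiple Rokhlin towers).} \emph{Consider an aperiodic
invertible measure preserving map, not necessarily ergodic, of a standard
non-atomic space of finite total measure $L$. If $v$ is a finitely supported
aperiodic sequence in $[0,\infty)$ with $\sum_n nv_n=L$, then there is a sweep-out
set $D$ with $m(D)=v$.}
\medskip

\noindent\textbf{Prescribing return times in infinite measure systems.} If
$Z\subseteq E$ and $\mu(Z)>0$, then every gap of $Z$ is a union of gaps of $E$.
This gives the familiar inequality
\begin{equation}\label{E_mono}
\pr f{m(Z)}\le\pr f{m(E)}\qquad\text{for all subadditive }f:\N\to[0,\infty).
\end{equation}
Let $\mathcal S$ be the class of subadditive $f:\N\to[0,\infty)$ of finite
support. Fix any $Y$ with $0<\mu(Y)<\infty$, and for $\eps\in(0,1)$, $K\ge1$ and
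$f\in\mathcal S$ put
\[
c_{\eps,K}(f):=\inf\Bigl\{\int_Zf(\varphi_Z)\,d\mu\;:\;Z\in\mathcal A,\
\mu_Y(\varphi_Z>K)\le\eps\Bigr\}.
\]
If a gap of length $n$ costs $f(n)$, this is the least cost of a set which most
points of $Y$ hit within $K$ steps. Nearly optimal sets depend on $f$.
Nevertheless, these separate bounds are the only obstructions.

\begin{theorem}[\textbf{Characterization of return-time distributions}]
\label{T_general}
Let $T$ be an automorphism and $m$ an aperiodic template. The following are
equivalent.

\noindent\textbf{a)} $T$ admits $m$.

\noindent\textbf{b)} For every $\eps\in(0,1)$ there is some $K$ such that
$c_{\eps,K}(f)\le\pr fm$ for all $f\in\mathcal S$.

\noindent\textbf{c)} For every $\eps\in(0,1)$ there are $K$ and $C\ge0$ such that
\[
c_{\eps,K}(f)\le(1+\eps)\pr fm+Cf(1)\qquad\text{for all }f\in\mathcal S.
\]

\noindent\textbf{d)} For every $\eps>0$ some extension of $T$ has a sweep-out set
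$Z$ with $m_n(Z)<\infty$ for all $n$, and $m_n(Z)\le(1+\eps)m_n$ for all but
finitely many $n$.
\end{theorem}

Recall that $T$ is \emph{quasi-finite} if some set of positive finite measure has
a return law of finite entropy.

\begin{corollary}[\textbf{Comparison and invariance}]\label{C_general}
Let $T$ be an automorphism.

\noindent\textbf{a)} Let $m$ be an aperiodic template and $\mu(A)>0$. Then $T$
admits $m$, provided that for every $\eps>0$ there is some $C$ with
\begin{equation}\label{E_compare}
\pr f{m(A)}\le(1+\eps)\pr fm+Cf(1)\qquad\text{for all }f\in\mathcal S.
\end{equation}

\noindent\textbf{b)} For every aperiodic law $p$ on $\N$ with infinite mean there
is some $\kappa_T(p)\in[0,\infty]$ such that a set of measure $c\in(0,\infty)$
with return law $p$ exists iff $c\ge\kappa_T(p)$.

\noindent\textbf{c)} Every ergodic extension of $T$ admits the same aperiodic
templates as $T$. It is quasi-finite iff $T$ is.
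\end{corollary}

For the smaller class of log lower bounded systems, passage to factors is treated
in Proposition 2.2 of \cite{AP}.

\begin{remark}[\textbf{Periodic templates}]\label{R_periodic}
Suppose that $\gcd\{n:m_n>0\}=d>1$. Then $T$ admits $m$ iff $X$ splits into $d$
sets which $T$ permutes cyclically, and the automorphism $T^d$ of one of them
admits the aperiodic template $(m_{dn})_{n\ge1}$. Indeed, if $m=m(E)$, sort the
points of $X$ by their position modulo $d$ in the gaps of $E$. The converse is
clear.
\end{remark}

\noindent\textbf{Universal templates.} In the next statement we allow infinite
entries, as in \cite{EHP}.

\begin{theorem}[\textbf{Characterization of universal templates}]
\label{T_universal}
A sequence $m$ in $[0,\infty]$ is admitted by every automorphism if and only if it
is aperiodic and
\begin{equation}\label{E_universal}
\liminf_{N\to\infty}\frac1N\sum_{n\le N}nm_n>0.
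\end{equation}
\end{theorem}

Thus $m_n=c/n$ is universal for every $c>0$, while no template with $m_n=o(1/n)$
is universal.
\medskip

\noindent\textbf{An explicit criterion in the presence of regular variation.} Let
$\mathcal F$ consist of the subadditive functions $f:[0,\infty)\to[0,\infty)$ of
bounded support which satisfy $f(x)\le Cx$ for some $C$. For such $f$ the function
$Cx-f(x)$ is non-decreasing, so $f$ has at most countably many discontinuities.
From $f(y)\le\lfloor y/x\rfloor f(x)+Cx$ we see that $f'(0)$ exists and equals
$\sup_{x>0}f(x)/x$. Define
\[
\Lambda_\alpha(f):=\alpha(1-\alpha)\int_0^\infty\frac{f(x)}{x^{1+\alpha}}\,dx
\quad\text{for }\alpha\in(0,1),\qquad \Lambda_1(f):=f'(0).
\]
Note that $\Lambda_\alpha(f)>0$ unless $f=0$.

\begin{theorem}[\textbf{Return-time distributions under regular variation}]
\label{T_regular}
Let $T$ be an automorphism with a set $Y$ of minimal wandering rate $w_N:=w_N(Y)$,
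and assume that $(w_N)\in\mathcal R_{1-\alpha}$ for some $\alpha\in(0,1]$. Then
$T$ admits an aperiodic template $m$ if and only if
\begin{equation}\label{E_criterion}
\liminf_{N\to\infty}\ \frac N{w_N}\sum_{n\ge1}f\Bigl(\frac nN\Bigr)m_n\ \ge\
\Lambda_\alpha(f)\qquad\text{for every }f\in\mathcal F.
\end{equation}
\end{theorem}

\begin{corollary}[\textbf{Kac' formula in infinite measure, and other
consequences}]\label{C_regular}
Let $T$ be as in Theorem \ref{T_regular}.

\noindent\textbf{a)} Let $p$ be an aperiodic law on $\N$ with infinite mean and
$(w_N(p))\in\mathcal R_{1-\beta}$ for some $\beta\in(0,1]$. There is a set of
measure $c\in(0,\infty)$ with return law $p$ iff
\begin{equation}\label{E_Kac}
c\ \ge\ \limsup_{N\to\infty}\frac{w_N}{\sum_n\min(n,N)\,p_n}.
\end{equation}

\noindent\textbf{b)} If $\alpha=1$, then $T$ admits an aperiodic template $m$ iff
$\liminf_N\ell_N(m)/w_N\ge1$.

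\noindent\textbf{c)} Let $\widetilde T$ be another such automorphism, with minimal
wandering rate $(\widetilde w_N)$. Then $T$ admits all aperiodic templates
admitted by $\widetilde T$ iff $\liminf_N\widetilde w_N/w_N\ge1$. In particular,
the two admit the same aperiodic templates iff $\widetilde w_N\sim w_N$.
\end{corollary}

For a finite measure, the right-hand side of \eqref{E_Kac} would be
$\mu(X)/\sum_nnp_n$, which is the value of $c$ dictated by Kac' formula.

\section{From random tilings to sets}\label{S_tilings}

This section proves that d) implies a) in Theorem \ref{T_general}. We first
enlarge the collection of subsets of $X$ to a compact convex space.
\medskip

\noindent\textbf{The space of tilings.} Let $\Omega$ be the compact space of
subsets $\omega\subseteq\mathbb Z$, with the shift $\sigma\omega:=\omega-1$. A
\emph{tiling} is a measurable family $\lambda=(\lambda_x)_{x\in X}$ of
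probabilities on $\Omega$ such that $\lambda_{Tx}=\lambda_x\circ\sigma^{-1}$ a.e.
Give the convex set $\mathcal J$ of all tilings the topology generated by the maps
\begin{equation}\label{E_tests}
\lambda\mapsto\int g(x)\,\lambda_x(C)\,d\mu(x),\qquad g\in L_1(\mu),\
C\subseteq\Omega\text{ clopen}.
\end{equation}
Then $\mathcal J$ is a closed subset of a countable product of weak$^*$ compact
balls of $L_\infty(\mu)$, so it is compact and metrizable.

A subset $Z$ of an extension \emph{represents} the tiling in which $\lambda_x$ is
the conditional law of $\{k:T'^kx'\in Z\}$ given $\pi x'=x$. Every tiling is
represented, for instance by $\{0\in\omega\}$ in the extension
$(X\times\Omega,\int\delta_x\otimes\lambda_x\,d\mu,T\times\sigma)$. For any
representing set,
\[
m_n(Z)=m_n(\lambda):=\int\lambda_x\bigl(\omega\cap[0,n]=\{0,n\}\bigr)\,d\mu(x).
\]
This is an affine and lower semicontinuous function of $\lambda$.

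Fix a probability $P=g_0\mu$ with $g_0>0$, and write $P':=(g_0\circ\pi)\mu'$ on
extensions. The \emph{hole probability} $h(\lambda):=\lambda_x(\{\varnothing\})$
does not depend on $x$, by ergodicity. It is upper semicontinuous, being the
infimum over $K$ of $\int\lambda_x(\omega\cap[-K,K]=\varnothing)\,dP$. Call
$\lambda$ \emph{proper} if $h(\lambda)=0$. This means that the representing sets
are sweep-out sets, and it implies $\sum_nnm_n(\lambda)=\infty$. Let $\oo$ be the
tiling with $h(\oo)=1$. If $h=h(\lambda)<1$, then $\lambda=(1-h)\lambda^+ +h\oo$
with $\lambda^+$ proper, and $m(\lambda)=(1-h)m(\lambda^+)$.

To measure randomness we use
\[
V(\lambda):=\int\lambda_x(0\in\omega)\bigl(1-\lambda_x(0\in\omega)\bigr)\,dP(x).
\]
This function is upper semicontinuous, because the norm of $L_2(P)$ is weakly
lower semicontinuous. If $V(\lambda)=0$, then $\lambda$ is represented by a subset
of $X$ itself.

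Finally, suppose that $Z_i$ and $Z_i'$ lie in a common extension and represent
$\lambda$ and $\lambda_i$. Then
\begin{equation}\label{E_coupling}
P'(Z_i\bigtriangleup Z_i')\to0\quad\text{implies}\quad\lambda_i\to\lambda.
\end{equation}
Indeed, the conditional probabilities $d_i(x)$ of $Z_i\bigtriangleup Z_i'$ tend to
zero in $L_1(P)$. If $C$ depends on the window $[-r,r]$, the two values of
\eqref{E_tests} differ by at most $\sum_{|k|\le r}\int|g|\,d_i\circ T^k\,d\mu$,
which tends to zero.
\medskip

\noindent\textbf{Trading gaps.} Alpern's theorem lets us exchange any collection
of gaps of finite total measure.

\begin{lemma}[\textbf{Trading}]\label{L_trade}
Let $Z$ be a sweep-out set in an extension $X'$, with all $m_n(Z)$ finite. Let
$u,v$ be finitely supported sequences in $[0,\infty)$ such that $u\le m(Z)$, $v$
is aperiodic, and $\sum nu_n=\sum nv_n$. Then some sweep-out set $Z'\subseteq X'$
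has $m(Z')=m(Z)-u+v$.
\end{lemma}

\begin{proof}
For each $n$ select a subset of $Z\cap\{\varphi_Z=n\}$ of measure $u_n$, and let
$X_0$ be the union of the gaps starting at selected points. Then
$\mu'(X_0)=\sum nv_n$. Apply Theorem A to the first return map of $X_0$ to get a
set $D\subseteq X_0$ whose return-time distribution under that map is $v$.

Let $z\in D$ have induced return time $n$. The $T'$-gap of $D$ starting at $z$
consists of $n$ points of $X_0$ and finitely many complete unselected gaps of $Z$,
of lengths $l_1,\dots,l_r$, say. Cut it into consecutive pieces of lengths
$n,l_1,\dots,l_r$, and let $Z'$ consist of their initial points. On orbits which
miss $X_0$ let $Z'$ agree with $Z$. The unselected gaps have only been translated
along orbits, and the new ones contribute $v$.
\end{proof}

\begin{lemma}[\textbf{Proper tilings near the empty one}]\label{L_empty}
Let $m$ be a template with $m_1>0$ which satisfies d). For every $\eps>0$, $N\ge1$
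and neighbourhood $U$ of $\oo$, there is a proper $\lambda\in U$ with
$m(\lambda)\le(1+\eps)m$, and $m_n(\lambda)\le\eps m_n$ for $n\le N$.
\end{lemma}

\begin{proof}
We may decrease $\eps$ and increase $N$. Take $Z$ from d) with
$m_n(Z)\le(1+\eps/2)m_n$ for $n>N$, and let $u$ be the restriction of $m(Z)$ to
$[1,N]$. If $u=0$, put $Z':=Z$. Otherwise, since $\sum nm_n=\infty$, there are
$0<t\le\eps\min(1,m_1)$, $s\in[0,\eps/2]$ and $N'>N$ for which
$v:=te_1+s\,m1_{(N,N']}$ satisfies $\sum nv_n=\sum nu_n$. Let $Z'$ be obtained by
trading $u$ for $v$. In both cases $m(Z')$ obeys the required bounds.

Outside a subset of measure at most $\eps$, the set $Z'$ has return time larger
than $N$. The first $N$ preimages of this part of $Z'$ are pairwise disjoint.
Hence $\mu'(Z'\cap\pi^{-1}A)\le\eps+w_N(A)/N$ whenever $0<\mu(A)<\infty$. So
$P'(Z')$ is small for small $\eps$ and large $N$, and \eqref{E_coupling} applies.
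\end{proof}

\noindent\textbf{Markers.} The next two lemmas share the following preparation.
Let $Z,Z^*$ be sweep-out sets in one extension (possibly $Z=Z^*$), and let
$\eta\in(0,1/2)$. Consider the event that the gaps of $Z$ and of $Z^*$ which
contain $x'$ both have length at most $K$. For large $K$, its conditional
probability given $\pi x'=x$ exceeds $1-\eta$ on a set of points $x$ of positive
measure. Choose a subset $B$ of the latter with $0<\mu(B)<\eta/K$.

Cut every gap of $Z$ which meets $\pi^{-1}B$ and has length at most $K$ into gaps
of length one. The resulting set $Z_B\supseteq Z$ satisfies
\begin{equation}\label{E_marker1}
\mu'(Z_B\setminus Z)\le\eta\qquad\text{and}\qquad m(Z_B)\le m(Z)+\eta e_1.
\end{equation}
Define $Z_B^*$ in the same way. The gaps of $\pi^{-1}B$ will be called
\emph{blocks}. A block is \emph{open} if its initial point and the initial point
of the next block both lie in $Z_B\cap Z_B^*$. An open block is a union of gaps of
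$Z_B$, and also a union of gaps of $Z_B^*$. The times at which the orbit of $x'$
visits $\pi^{-1}B$ depend only on $\pi x'$. Therefore, for a.e.\ $x$,
\begin{equation}\label{E_marker2}
\text{given $\pi x'=x$, the block of $x'$ is open with probability at least
$1-2\eta$.}
\end{equation}

\begin{lemma}[\textbf{Switching to another tiling at large scales}]
\label{L_switch}
Let $\lambda,\lambda^*$ be proper, with all $m_n(\lambda^*)$ finite. For every
$N\ge1$, $\theta>0$ and neighbourhood $U$ of $\lambda$, there are $N'>N$ and a
proper $\lambda'\in U$ such that
\[
m_n(\lambda')\le
\begin{cases}
m_n(\lambda)+\theta m_n(\lambda^*)+\theta1_{\{n=1\}}&\text{if }n\le N,\\
m_n(\lambda)+m_n(\lambda^*)&\text{if }N<n\le N',\\
m_n(\lambda^*)&\text{if }n>N'.
\end{cases}
\]
\end{lemma}

\begin{proof}
Represent the two tilings by sets $Z,Z^*$ in $X\times\Omega\times\Omega$, with
fibre measures $\lambda_x\otimes\lambda_x^*$, and choose markers for a small
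$\eta$. Let $W$ be the union of all blocks which are not open or are longer than
$N'$. By \eqref{E_marker2} we can take $N'>N$ so large that $P'(W)\le3\eta$. Let
$\lambda'$ be represented by
\[
Z':=(Z_B\setminus W)\cup(Z_B^*\cap W).
\]
The set $W$ is a union of gaps of $Z_B^*$, and its complement is a union of gaps
of $Z_B$ of length at most $N'$. Together these are the gaps of $Z'$. Hence
$\lambda'$ is proper, and by \eqref{E_marker1},
\[
m_n(Z')\le1_{\{n\le N'\}}m_n(Z)+\mu'\bigl(W\cap Z^*\cap\{\varphi_{Z^*}=n\}\bigr)
+2\eta1_{\{n=1\}}.
\]
This gives the last two bounds. The sets $Z^*\cap\{\varphi_{Z^*}=n\}$, $n\le N$,
have finite measure and do not depend on $\eta$. As $\mu'\ll P'$, the first bound
holds for small $\eta$. Finally $Z\bigtriangleup Z'\subseteq W\cup(Z_B\setminus
Z)$, so $\lambda'\in U$ for small $\eta$ by \eqref{E_coupling}.
\end{proof}

\begin{lemma}[\textbf{Removing most of the randomness}]\label{L_purify}
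Let $\lambda$ be proper. For every $\theta>0$ and neighbourhood $U$ of $\lambda$,
there is some $\lambda'\in U$ with $V(\lambda')\le\theta$ and
$m(\lambda')\le m(\lambda)+\theta e_1$.
\end{lemma}

\begin{proof}
\textbf{(i)} We may assume that $U$ is defined by finitely many maps
\eqref{E_tests}, where each $g$ is constant on the atoms of a finite partition
$\mathcal P$ of $X$, and each $C$ depends on the window $[-r,r]$. Represent
$\lambda$ by $Z$, and choose markers for $Z=Z^*$ and a small $\eta$.

Partition $B$ into countably many sets $Q$ according to the value $L$ of
$\varphi_B$ and the $\mathcal P$-name of length $L$. For $x\in Q$ and
$\{0,L\}\subseteq\tau\subseteq\{0,\dots,L\}$, let $p_\tau(x)$ be the conditional
probability that the \emph{pattern} $\{0\le k\le L:T'^kx'\in Z_B\}$ equals $\tau$.
Then $p:=\sum_\tau p_\tau$ is the conditional probability that the block is open.
Since $p\,\mu$ is non-atomic, $Q$ has a partition into sets $Q_\tau$ with
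\begin{equation}\label{E_purify}
\int_{Q_\tau}p\,d\mu=\int_Qp_\tau\,d\mu.
\end{equation}
In each open block whose initial point projects into $Q_\tau$, replace the pattern
by $\tau$. Leave $Z_B$ unchanged in all other blocks. Call the new set $Z'$ and
its tiling $\lambda'$.

\textbf{(ii)} By \eqref{E_purify}, the initial points of open blocks over $Q$ with
pattern $\tau$ have the same measure before and after the change. Hence
$m(Z')=m(Z_B)\le m(\lambda)+\eta e_1$. For the same reason, points which do not
visit $\pi^{-1}B$ during the times $[-r,r]$ contribute equally to the integrals
\eqref{E_tests} for $Z'$ and for $Z_B$. The other points have measure at most
$(2r+1)\eta$. With \eqref{E_marker1}, the integrals for $\lambda'$ and $\lambda$
thus differ by at most $2(2r+1)\eta\|g\|_\infty$, so $\lambda'\in U$ for small
$\eta$.

In an open block, $\pi x'$ determines whether $x'\in Z'$. Now \eqref{E_marker2}
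gives $V(\lambda')\le2\eta$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T_general}, d) implies a)}]
Until step (v) we assume that $m_1>0$. The set
\[
\mathcal K:=\{\lambda\in\mathcal J:m(\lambda)\le m\}
\]
is compact and convex, and contains $\oo$. For $\eta>0$ and $n\ge1$, the sets
\[
\{\lambda:m_n(\lambda)>m_n-\eta\},\qquad\{h<\eta\},\qquad\{V<\eta\}
\]
are open in $\mathcal K$. We show that they are dense.

\textbf{(i)} Let $\lambda\in\mathcal K$ and $\delta\in(0,1)$, and put
\[
v:=m_1e_1+\frac{3(1-\delta)}{\delta}\bigl(m_n-m_n(\lambda)\bigr)e_n.
\]
Lemma \ref{L_empty} gives a proper tiling with distribution at most $2m$. Its gaps
have infinite total measure, so we can trade some of them for $v$. This yields a
tiling $\lambda^*$ with $v\le m(\lambda^*)\le2m+v$. Then
\[
\lambda':=(1-\delta)\lambda+\tfrac\delta3\lambda^*+\tfrac{2\delta}3\oo
\]
satisfies $m(\lambda')\le m$ and $m_n(\lambda')\ge(1-\delta)m_n$. As
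$\lambda'\to\lambda$ for $\delta\to0$, the sets of the first kind are dense.

\textbf{(ii)} Let $\lambda\in\mathcal K$ and $\eps>0$. We claim that there are
proper tilings $\lambda'$ arbitrarily close to $\lambda$ with
\begin{equation}\label{E_nearly}
m(\lambda')\le(1+3\eps)m.
\end{equation}
If $h:=h(\lambda)=1$, this is Lemma \ref{L_empty}. Otherwise write
$\lambda=(1-h)\lambda^++h\oo$, and fix a proper $\lambda^*$ with
$m(\lambda^*)\le(1+\eps)m$. A single switch from $\lambda^+$ to $\lambda^*$ may
double the number of gaps in some range of lengths. We therefore average over many
switches with disjoint ranges.

Take a convex neighbourhood $U$ of $\lambda^+$ and an integer $I\ge1/\eps$. Apply
Lemma \ref{L_switch} $I$ times to the same pair $(\lambda^+,\lambda^*)$, with
$\theta$ small. As $m_1>0$, we obtain $1=N_0<N_1<\dots<N_I$ and proper
$\lambda_1,\dots,\lambda_I\in U$ with
\begin{align*}
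(1-h)m_n(\lambda_i)&\le(1+\eps)m_n&&\text{for }n\le N_{i-1},\\
(1-h)m_n(\lambda_i)&\le(2+\eps)m_n&&\text{for }N_{i-1}<n\le N_i,\\
m_n(\lambda_i)&\le(1+\eps)m_n&&\text{for }n>N_i.
\end{align*}
Each $n$ falls into the middle range for at most one $i$. So the average
$\bar\lambda\in U$ of the $\lambda_i$ satisfies
$(1-h)m(\bar\lambda)\le(1+2\eps)m$, and $m_n(\bar\lambda)\le(1+\eps)m_n$ for
$n>N_I$. Let $\lambda^\circ$, close to $\oo$, be given by Lemma \ref{L_empty} with
$N=N_I$. Then $\lambda':=(1-h)\bar\lambda+h\lambda^\circ$ is proper and close to
$\lambda$. Considering $n\le N_I$ and $n>N_I$ separately gives \eqref{E_nearly}.

For $t:=1/(1+3\eps)$, the tiling $t\lambda'+(1-t)\oo$ lies in $\mathcal K$ and has
hole probability at most $3\eps$. Letting $\eps\to0$ shows that $\{h<\eta\}$ is
dense. By Baire's theorem, the proper elements are dense in $\mathcal K$.

\textbf{(iii)} Let $\lambda\in\mathcal K$ be proper. Take $\lambda'$ from Lemma
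\ref{L_purify}, and $t:=1/(1+\theta/m_1)$. Then $t\lambda'+(1-t)\oo$ lies in
$\mathcal K$, and $V$ is at most $\theta+1-t$ there. Letting $\theta\to0$, we see
that $\{V<\eta\}$ is dense.

\textbf{(iv)} Baire's theorem now gives some $\lambda\in\mathcal K$ with
$m(\lambda)=m$ and $V(\lambda)=0$. It is represented by a set $E\subseteq X$, and
$m(E)=m$.

\textbf{(v)} For a general aperiodic $m$, let $v$ be an aperiodic restriction of
$m$ to a finite set, and $L:=\sum nv_n$. The template $m-v+Le_1$ still satisfies
d), and its first entry is positive, so $T$ admits it. Now use Lemma \ref{L_trade}
in $X$ itself to trade $Le_1$ for $v$.
\end{proof}

\section{Proofs for the general results of Section \ref{S_results}}

\noindent\textbf{Duality.} We complete the

\begin{proof}[\textbf{Proof of Theorem \ref{T_general}}]
If $m=m(E)$, choose $K$ with $\mu_Y(\varphi_E>K)\le\eps$. Then $Z=E$ shows b), and
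b) trivially implies c). It remains to derive d) from c).

Fix $\eps\in(0,1)$, take $K,C$ from c), and put $v:=(1+\eps)m+Ce_1$. The set
\[
\mathcal J':=\Bigl\{\lambda\in\mathcal J:
\int\lambda_x(\omega\cap[1,K]=\varnothing)\,d\mu_Y(x)\le\eps\Bigr\}
\]
is compact and convex. For $N\ge1$ let $U_N$ consist of those $u\in\mathbb R^N$
for which some $\lambda\in\mathcal J'$ has $m_n(\lambda)\le u_n$ for all $n\le N$.
This set is convex and stable under increasing coordinates. It is closed by
compactness and lower semicontinuity. It is non-empty because $TY$ represents an
element of $\mathcal J'$.

Suppose that $(v_1,\dots,v_N)\notin U_N$. By separation there is some
$g\in[0,\infty)^N$ with
\[
\pr gv<a:=\inf_{u\in U_N}\pr gu.
\]
Since $U_N\subseteq[0,\infty)^N$, we can increase $g$ slightly and assume that
$g(n)>0$ for $n\le N$. Set $g(n):=0$ for $n>N$, and
\[
f(n):=\min\{g(n_1)+\dots+g(n_r):r\ge1,\ n_1+\dots+n_r=n\}.
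\]
Then $f\in\mathcal S$ and $f\le g$, so c) gives $c_{\eps,K}(f)\le\pr fv<a$. Hence
there is some $Z$ with $\mu_Y(\varphi_Z>K)\le\eps$ and $\pr f{m(Z)}<a$. Cut each
gap of $Z$ according to a decomposition attaining the minimum above. The new set
$Z'\supseteq Z$ represents an element of $\mathcal J'$, and
$\pr g{m(Z')}=\pr f{m(Z)}<a$. In particular $m_n(Z')<\infty$ for $n\le N$, and we
have contradicted the definition of $a$.

Thus $(v_1,\dots,v_N)\in U_N$ for all $N$. By compactness, some
$\lambda\in\mathcal J'$ has $m(\lambda)\le v$. As $h(\lambda)\le\eps$, the proper
tiling $\lambda^+$ satisfies $m(\lambda^+)\le v/(1-\eps)$. Since $\eps$ was
arbitrary, d) follows.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{C_general}}]
\textbf{a)} Use $Z=A$ to check condition c) of the theorem.

\textbf{b)} Let $\kappa_T(p)$ be the infimum of all $c$ for which $T$ admits $cp$.
If $c>0$ and $c\ge\kappa_T(p)$, then $cp$ satisfies condition d).

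\textbf{c)} Sets lift to extensions, and the converse is contained in d). If a set
$Z$ of finite measure in the extension has a return law of finite entropy, then
$T$ admits $m(Z)+e_1$ by d). After normalization this sequence has finite entropy
too.
\end{proof}

\noindent\textbf{Estimates for subadditive functions.} Fix $Y$ with
$0<\mu(Y)<\infty$, and write $u:=m(Y)$, $q_N:=\sum_{n>N}u_n$, and
$w_N:=w_N(Y)=\sum_{n=0}^{N-1}q_n$. For $f\in\mathcal S$ put $f(0):=0$ and
\[
s(N):=\min_{1\le n\le N}\frac{f(n)}n,\qquad M(N):=\max_{n\le N}f(n),\qquad
\Delta(N):=s(N)-s(N+1)\ge0.
\]
Since $s$ vanishes eventually, $s(n)=\sum_{N\ge n}\Delta(N)$. Consequently,
\begin{equation}\label{E_Abel}
\sum_{N\ge1}\Delta(N)=f(1)\qquad\text{and}\qquad
\sum_{N\ge1}\Delta(N)\,\ell_N(m)=\sum_{n\ge1}s(n)\,nm_n\le\pr fm
\end{equation}
for every template $m$. Dividing $r$ with remainder by an integer $n\le N$ which
attains $s(N)$, we get
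\begin{equation}\label{E_greedy}
f(r)\le r\,s(N)+M(N)\qquad\text{for }r\ge0,\ N\ge1.
\end{equation}
In particular $M(2N)\le M(N)+2Ns(N)$, so that
\begin{equation}\label{E_M}
M(2^k)\le f(1)+\sum_{0\le i<k}2^{i+1}s(2^i).
\end{equation}

\begin{lemma}[\textbf{A priori bounds}]\label{L_apriori}
Let $\Phi(f):=\sum_N\Delta(N)\,w_N$. Then
\begin{equation}\label{E_crude}
\pr fu\le q_0f(1)+4\Phi(f)\qquad\text{for }f\in\mathcal S.
\end{equation}
If $(w_N)\in\mathcal R_{1-\alpha}$ with $\alpha\in(0,1]$, there is a constant
$C_1$ such that
\begin{equation}\label{E_boundary}
\sum_{k\ge0}M(2^k)\,q_{2^k}\le C_1\bigl(f(1)+\Phi(f)\bigr)\qquad\text{for }
f\in\mathcal S.
\end{equation}
\end{lemma}

\begin{proof}
Monotonicity of $(q_n)$ gives $\sum_{2^i\le N}2^{i+1}q_{2^i}\le4w_N$. By
\eqref{E_M} we have $f(n)\le f(1)+\sum_{2^i<n}2^{i+1}s(2^i)$. Therefore
\[
\pr fu-q_0f(1)\le\sum_{i\ge0}2^{i+1}q_{2^i}s(2^i)
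=\sum_N\Delta(N)\sum_{2^i\le N}2^{i+1}q_{2^i}\le4\Phi(f).
\]
In the same way, the left-hand side of \eqref{E_boundary} is at most
\[
f(1)\sum_kq_{2^k}+\sum_N\Delta(N)\sum_kq_{2^k}\min(2^{k+1},4N).
\]
In the inner sum, the terms with $2^k\le N$ contribute at most $4w_N$. For the
others, note that $q_n\le w_n/n$ and $(w_n/n)\in\mathcal R_{-\alpha}$. Potter's
bounds \cite[Theorem 1.5.6]{BGT} then give $\sum_{2^k>N}q_{2^k}=O(w_N/N)$. This
also shows that $\sum_kq_{2^k}<\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T_universal}}]
\textbf{(i)} Let $m$ be aperiodic with finite entries, and assume
\eqref{E_universal}. Take any $T$ and $Y$. As $w_N=o(N)$, there is some $N_0$ with
$4w_N\le\ell_N(m)$ for $N\ge N_0$. By \eqref{E_crude} and \eqref{E_Abel},
\[
\pr fu\le\pr fm+(q_0+4w_{N_0})f(1)\qquad\text{for }f\in\mathcal S.
\]
So $T$ admits $m$ by Corollary \ref{C_general} a).

\textbf{(ii)} Suppose that $m$ is aperiodic and $J:=\{n:m_n=\infty\}$ is
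non-empty. Step (i) applies to
\[
m':=m1_{\N\setminus J}+\sum_{n\in J}\sum_{k\ge1}e_{kn}.
\]
Realize $m'$ by a set. Cut the gaps which account for the term $e_{kn}$ into $k$
gaps of length $n$. This realizes $m$.

\textbf{(iii)} Aperiodicity is necessary by Remark \ref{R_periodic}, since there
are automorphisms all of whose powers are ergodic. Now assume that
\eqref{E_universal} fails. Starting from $h_0:=0$, choose inductively for $j\ge0$
integers
\[
N_j\ge4h_j+2^{j+1}\quad\text{with}\quad\ell_{N_j}(m)\le4^{-j}N_j,
\]
and put $t_j:=\lceil N_j/2\rceil$ and $h_{j+1}:=2h_j+t_j\le N_j$. Let $S$ be the
adding machine on $Y=\{0,1\}^{\N}$ with the fair coin measure. Let $T$ be the
skyscraper over $S$ with $\varphi_Y=t_j$ on the sequences which begin with exactly
$j$ ones. It is conservative and ergodic, and has infinite measure since
$t_j\ge2^j$.

Suppose that $m(E)=m$. Replacing $E$ by an iterate, we may assume that
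$\mu(E\cap Y)>0$. A \emph{$j$-class} is a set of $2^j$ sequences which agree
beyond the $j$th coordinate. By the zero-one law, the union of the $j$-classes
which miss $E$ has measure $\beta_j\to0$.

Let $D_j$ be the set of $y$ which begin with $j+1$ zeros. The $T$-orbit of
$y\in D_j$ runs through one $j$-class during the times $[0,h_j]$, and through
another during $[h_j+t_j,h_{j+1}]$. Both classes meet $E$ for a set of $y$ of
measure at least $2^{-j-1}-2^{-j}\beta_j$. For such $y$, the points $T^iy$ with
$h_j\le i<h_j+t_j$ lie in gaps of $E$ of length at most $N_j$. They form the
column over $S^{2^j-1}y$, so they are different for different $y$. For large $j$
we obtain
\[
\ell_{N_j}(m)\ge2^{-j-2}t_j\ge2^{-j-3}N_j,
\]
which contradicts the choice of $N_j$.
\end{proof}

\section{Proofs for the regularly varying case}

We keep the notation $u,q_N,w_N$, and assume that
$(w_N)\in\mathcal R_{1-\alpha}$ with $\alpha\in(0,1]$. The Monotone Density
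Theorem \cite[Theorem 1.7.2]{BGT} gives $Nq_N/w_N\to1-\alpha$, so that
$\ell_N(u)=w_N-Nq_N\sim\alpha w_N$. Hence
\begin{equation}\label{E_rho}
\rho_N:=\frac1{w_N}\sum_nnu_n\,\delta_{n/N}\longrightarrow\rho\quad
\text{vaguely on }[0,\infty),
\end{equation}
where $\rho([0,x])=\alpha x^{1-\alpha}$ for $x>0$. If $\alpha=1$, this means
$\rho=\delta_0$. For $f\in\mathcal F$ the function $f(x)/x$, with value $f'(0)$ at
zero, is bounded, has bounded support, and is continuous $\rho$-a.e. Its
$\rho$-integral is $\Lambda_\alpha(f)$. Therefore
\begin{equation}\label{E_scaling}
\frac N{w_N}\sum_nf\Bigl(\frac nN\Bigr)u_n=\int\frac{f(x)}x\,d\rho_N(x)
\longrightarrow\Lambda_\alpha(f)\qquad\text{for }f\in\mathcal F.
\end{equation}
Minimality of the wandering rate has not been used here.

Condition \eqref{E_criterion} concerns one test function at a time, whereas
\eqref{E_compare} is uniform over $\mathcal S$. We first obtain uniformity for
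functions which live on a bounded range of scales.

\begin{lemma}[\textbf{Uniformity on a single scale}]\label{L_single}
Assume \eqref{E_criterion}, and fix $\eta>0$ and an integer $L\ge2$. For all
sufficiently large $N$, every $g\in\mathcal S$ with $g(n)=ng(1)$ for $n\le N$ and
$g(n)=0$ for $n>LN$ satisfies
\[
\pr gu\le\pr gm+\eta\,g(1)\,w_N.
\]
\end{lemma}

\begin{proof}
\textbf{(i)} Otherwise there are counterexamples $g_k$, with $N_k\to\infty$ and,
after scaling, $g_k(1)=1$. Writing $\{\cdot\}$ for the fractional part, define
\[
\psi_k(x):=\frac{g_k(\lfloor N_kx\rfloor)+\{N_kx\}}{N_k}\quad\text{for }
0\le x\le L,\qquad\psi_k(x):=0\quad\text{for }x>L.
\]
Since $g_k(i+j+1)\le g_k(i)+g_k(j)+1$, this function is subadditive. It satisfies
$\psi_k(x)\le x$, with equality on $[0,1]$, and $N_k\psi_k(n/N_k)=g_k(n)$ for all
$n$.

The functions $x-\psi_k(x)$ are non-decreasing. By Helly's theorem we may assume
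that $\psi_k\to\psi$ at every point, and then $\psi\in\mathcal F$. Monotonicity
also shows that $\psi_k(x_k)\to\psi(x)$ whenever $x_k\to x$ and $\psi$ is
continuous at $x$. The discontinuities of $\psi$ form a countable subset of
$[1,L]$, which is $\rho$-null. So \eqref{E_rho} yields
\begin{equation}\label{E_left}
\frac{\pr{g_k}u}{w_{N_k}}=\int\frac{\psi_k(x)}x\,d\rho_{N_k}(x)\longrightarrow
\Lambda_\alpha(\psi).
\end{equation}

\textbf{(ii)} We have no upper bound on $m$, so we need a fixed test function
which lies below the $\psi_k$. For $\theta\in(0,1)$ let
\[
\chi(x):=(1-\theta)\inf\{\psi(cx):|c-1|\le\theta\}.
\]
This function is subadditive, because $c_1x+c_2y=c(x+y)$ for some $c$ between
$c_1$ and $c_2$. As $0\le\chi\le\psi$, it belongs to $\mathcal F$.

We claim that $\chi\le\psi_k$ for large $k$. If not, then along a subsequence
$\psi_k(x_k)<\chi(x_k)$, where necessarily $x_k\in[1,L]$, and we may assume
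$x_k\to x$. For $y>x$ and large $k$ we have
$\psi_k(x_k)\ge\psi_k(y)-(y-x_k)$. Hence $\liminf_k\psi_k(x_k)\ge\psi(x+)$. On the
other hand, $\chi(x_k)\le(1-\theta)\psi(x+)$ for large $k$. This forces
$\psi(x+)=0$, and then $\psi_k(x_k)<0$, which is impossible.

\textbf{(iii)} By the claim and \eqref{E_criterion},
$\liminf_k\pr{g_k}m/w_{N_k}\ge\Lambda_\alpha(\chi)$. As $\theta\to0$, we have
$\chi\to\psi$ at the continuity points of $\psi$, and
$\chi'(0)=(1-\theta)^2\to1$. Thus $\Lambda_\alpha(\chi)\to\Lambda_\alpha(\psi)$ by
dominated convergence. Together with \eqref{E_left}, this contradicts the choice
of the $g_k$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T_regular}}]
\textbf{(i)} Assume that $m=m(E)$. Choose $k$ such that $Z:=Y\cap T^kE$ has
positive measure. Then $w_N(Z)\le w_N$, so minimality gives $w_N(Z)\sim w_N$.
Therefore \eqref{E_scaling} also holds with $m(Z)$ in place of $u$. Applying
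\eqref{E_mono} to $Z\subseteq T^kE$ and the function $n\mapsto f(n/N)$, we obtain
\eqref{E_criterion}.

\textbf{(ii)} Conversely, assume \eqref{E_criterion}. We verify \eqref{E_compare}
for $A=Y$. The test function $x1_{[0,1]}(x)$ shows that
\begin{equation}\label{E_truncated}
\liminf_{N\to\infty}\ell_N(m)/w_N\ge\alpha.
\end{equation}
By \eqref{E_Abel} there is thus a constant $C_2$ with
\begin{equation}\label{E_Phi}
\Phi(f)\le\tfrac2\alpha\pr fm+C_2f(1)\qquad\text{for }f\in\mathcal S.
\end{equation}

Fix $\eta>0$ and an integer $R\ge1$. Choose $k_0$ such that the conclusion of
Lemma \ref{L_single}, with $L=2^R$, holds for $N\ge2^{k_0}$. Now let
$f\in\mathcal S$. By \eqref{E_boundary} there is some $r\in\{0,\dots,R-1\}$ for
which the integers $N_j:=2^{k_0+r+jR}$ satisfy
\begin{equation}\label{E_offset}
\sum_{j\ge0}M(N_j)\,q_{N_j}\le\frac{C_1}R\bigl(f(1)+\Phi(f)\bigr).
\end{equation}

\textbf{(iii)} We split $f$, up to a small error, into functions of the kind
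covered by Lemma \ref{L_single}. Let $s_j:=s(N_j)$ and
\[
F_j(n):=\min_{0\le i\le n}\bigl(f(n-i)+s_ji\bigr).
\]
This function is subadditive. By the definition of $s$, we have $F_j(n)=s_jn$ for
$n\le N_j$, and $F_j(n)\ge s_{j+1}n$ for $n\le N_{j+1}$. By \eqref{E_greedy},
$f-M(N_j)\le F_j\le f$. Put
\[
g_j(n):=\bigl(F_j(n)-s_{j+1}n\bigr)1_{\{n\le N_{j+1}\}}.
\]
Then $g_j\in\mathcal S$, and $g_j(n)=(s_j-s_{j+1})n$ for $n\le N_j$. Only finitely
many $g_j$ are non-zero. Their sum $G$ telescopes:
\[
G(n)=s_0n\quad\text{for }n\le N_0,\qquad G(n)=F_j(n)\quad\text{for }
N_j<n\le N_{j+1}.
\]
It follows that $G\le f$, and
\begin{equation}\label{E_error}
\pr fu\le\pr Gu+N_0q_0f(1)+\sum_{j\ge0}M(N_j)\,q_{N_j}.
\end{equation}

\textbf{(iv)} Apply Lemma \ref{L_single} to each $g_j$. Since $(w_N)$ increases,
\[
\pr Gu\le\pr Gm+\eta\sum_j(s_j-s_{j+1})\,w_{N_j}\le\pr fm+\eta\,\Phi(f).
\]
Combining this with \eqref{E_Phi}--\eqref{E_error}, we get
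\[
\pr fu\le\Bigl(1+\frac2\alpha\Bigl(\eta+\frac{C_1}R\Bigr)\Bigr)\pr fm+Cf(1).
\]
Here $C$ does not depend on $f$, because $N_0\le2^{k_0+R}$. As $\eta$ and $R$ were
arbitrary, \eqref{E_compare} holds, and $T$ admits $m$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{C_regular}}]
\textbf{a)} Necessity is the minimality of $(w_N)$. Conversely, assume
\eqref{E_Kac}. The argument for \eqref{E_scaling} applies to $p$, and gives
\[
\frac N{w_N}\sum_nf\Bigl(\frac nN\Bigr)cp_n
=\frac{c\,w_N(p)}{w_N}\bigl(\Lambda_\beta(f)+o(1)\bigr).
\]
If $\beta=\alpha$, then \eqref{E_criterion} follows at once. Otherwise the ratio
$w_N(p)/w_N$ is regularly varying of non-zero index, and \eqref{E_Kac} forces it
to tend to infinity. Since $\Lambda_\beta(f)>0$ for $f\ne0$, we get
\eqref{E_criterion} again.

\textbf{b)} Necessity is \eqref{E_truncated}. For the converse, let
$f\in\mathcal F$ and $0<a<f'(0)$. Then $f(x)\ge ax$ on some interval $[0,\delta]$,
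so $N\sum_nf(n/N)m_n\ge a\,\ell_{\lfloor\delta N\rfloor}(m)$. Now use
$w_{\lfloor\delta N\rfloor}\sim w_N$.

\textbf{c)} If $\liminf\widetilde w_N/w_N\ge1$, then \eqref{E_criterion} for
$\widetilde T$ implies \eqref{E_criterion} for $T$, by the same two cases as in
a). Conversely, let $\widetilde Y$ have minimal wandering rate for $\widetilde T$.
By Theorem \ref{T_general} d), $\widetilde T$ admits the aperiodic template
$m(\widetilde Y)+e_1$. If $T$ does too, the minimality of $(w_N)$ gives the
inequality.
\end{proof}

\section{Application to pointwise dual ergodic systems}\label{S_examples}

\noindent\textbf{Natural extensions.} Let $T$ be a conservative ergodic map, not
necessarily invertible, which preserves an infinite measure on a standard space.
Suppose that it is pointwise dual ergodic with return sequence
$(a_N)\in\mathcal R_\alpha$, $\alpha\in(0,1]$. By Egorov's theorem it has uniform
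sets $Y$. These have minimal wandering rate \cite[Theorem 5.1]{AZ}, and the
asymptotic renewal equation \cite[\S3.8]{A0} gives
\begin{equation}\label{E_renewal}
w_N(Y)\sim\frac{N}{\Gamma(2-\alpha)\Gamma(1+\alpha)\,a_N}.
\end{equation}
The natural extension of $T$ is an automorphism \cite[\S3.1]{A0}. By the next
lemma, Theorem \ref{T_regular} applies to it with the rate \eqref{E_renewal}.

\begin{lemma}[\textbf{Minimal wandering rates lift}]
If $Y$ has minimal wandering rate for $T$, then $Y':=\pi^{-1}Y$ has minimal
wandering rate for the natural extension $T'$.
\end{lemma}

\begin{proof}
Put $S_N:=\sum_{k<N}1_Y\circ T^k$ and $w_N:=w_N(Y)=\mu(S_N>0)$. Suppose that some
$A\subseteq X'$ of positive finite measure has $w_N(A)\le(1-5c)w_N$ for infinitely
many $N$, where $0<c<1/5$.

Given $\eps>0$, take $K$ so large that $Z:=Y'\cap\bigcup_{k=0}^{K}T'^{-k}A$
satisfies $\mu'(Y'\setminus Z)<\eps$. Then $w_N(Z)\le w_N(A)+K\mu'(A)\le(1-4c)w_N$
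for infinitely many $N$. For these $N$, the points which visit $Y'$ but not $Z$
before time $N$ have measure at least $4cw_N$. Those among them which make at
least $b:=\eps N/(cw_N)$ visits have measure at most $N\eps/b=cw_N$. Hence
\[
\mu(0<S_N<b)\ge3cw_N.
\]

Apply this with $\eps_j:=2^{-j-1}c^2\mu(Y)$, $j\ge1$, to get $N_j\to\infty$ and
corresponding $b_j$. Let $M_j:=\lceil cN_j\rceil$ and
$E_j:=Y\cap\{S_{M_j}<b_j\}$. An orbit segment of length $M_j$ contains fewer than
$b_j$ points of $E_j$. So $M_j\mu(E_j)\le b_jw_{N_j}$, and
$\mu(E_j)\le\eps_j/c^2$. Thus $Y^*:=Y\setminus\bigcup_jE_j$ has positive measure.
Points with $0<S_{N_j}<b_j$ do not visit $Y^*$ before time $L_j:=N_j-M_j$.
Therefore $w_{L_j}(Y^*)\le(1-3c)w_{N_j}$. But
$w_{L_j}\ge(L_j/N_j)w_{N_j}\ge(1-2c)w_{N_j}$ for large $j$. This contradicts
minimality.
\end{proof}

\noindent\textbf{Concrete return laws.} In the examples, non-invertible maps are
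replaced by their natural extensions.

\begin{example}[\textbf{The critical scale for small sets}]
Suppose that the minimal wandering rate is $w_N\sim AN^{1-\alpha}$ with
$\alpha\in(0,1)$. Let $\xi$ be a random variable with a positive density on
$(0,\infty)$ and $\Pr[\xi>t]\sim bt^{-\alpha}$, $b>0$. By Corollary
\ref{C_regular} a), for any $c,\gamma>0$ there is a set of measure $c$ whose
return time has exactly the law of $\lceil\xi/\gamma\rceil$ iff
\[
\gamma\le\Bigl(\frac{bc}{(1-\alpha)A}\Bigr)^{1/\alpha}.
\]
So the normalization of order $\mu(E)^{1/\alpha}$, found in \cite{RZ} for limit
laws inside a uniform set, is also the exact threshold for such laws anywhere in
the space.
\end{example}

\begin{example}[\textbf{The maps of Boole and Farey}]
For $x\mapsto x-1/x$ with Lebesgue measure, $a_N\sim\sqrt{2N}/\pi$ and hence
$w_N\sim2\sqrt{2N}$. An aperiodic law with tail asymptotic to $b/\sqrt n$ is the
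return law of a set of measure $c$ iff $bc\ge\sqrt2$. For the Farey map with the
measure $dx/x$ we have $w_N\sim\log N$. It admits an aperiodic template $m$ iff
$\liminf_N(\log N)^{-1}\sum_{n\le N}nm_n\ge1$.
\end{example}

\begin{example}[\textbf{A large wandering rate is not enough}]
Let $T$ be as in Theorem \ref{T_regular}. Define $m$, supported on
$1=n_1<n_2<\dots$, by $m_1:=1$ and $m_{n_{k+1}}:=kw_{n_k}/n_k$. Here $n_{k+1}$ is
chosen so large that
\[
w_{n_{k+1}-1}\ge k\,\ell_{n_k}(m)\qquad\text{and}\qquad
(k+1)\,w_{n_{k+1}}/n_{k+1}\le2^{-k}.
\]
Then $m$ is summable and aperiodic. For $n_k\le N<n_{k+1}$ we have
$w_N(m)\ge Nm_{n_{k+1}}\ge kw_N$, so that $w_N(m)/w_N\to\infty$. However,
$\liminf_N\ell_N(m)/w_N=0$. By \eqref{E_truncated}, $T$ admits no multiple of $m$.
\end{example}

\begin{example}[\textbf{Return times which are powers of two}]
Let $T$ be as in Theorem \ref{T_regular} with $\alpha\in(0,1)$, and let the
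template $m$ be supported on $\{1,2,4,\dots\}$ with $m_1>0$. Then $T$ admits $m$
iff
\begin{equation}\label{E_zeta}
\liminf_{k\to\infty}\frac1{w_{2^k}}\sum_{j<k}2^jm_{2^j}\ \ge\
(\alpha-1)\,\zeta(\alpha),
\end{equation}
where $\zeta$ is Riemann's zeta function.

Indeed, the fractional part is subadditive, and
$\int_0^\infty\{x\}x^{-1-\alpha}dx=-\zeta(\alpha)/\alpha$. Necessity follows from
\eqref{E_criterion} with $f(x)=\{x\}1_{[0,L]}(x)$ and $N=2^k$, on letting
$L\to\infty$. For the converse, \eqref{E_scaling} and
$Nq_{LN}/w_N\to(1-\alpha)L^{-\alpha}$ show that
\[
\sum_n(n\bmod2^k)\,u_n\sim(\alpha-1)\zeta(\alpha)\,w_{2^k}.
\]
Given $f\in\mathcal S$, the numbers $d_k:=2^{1-k}f(2^{k-1})-2^{-k}f(2^k)$,
$k\ge1$, are non-negative and sum to $f(1)$. Binary expansion gives
$f(n)\le\sum_kd_k\,(n\bmod2^k)$, while $\pr fm=\sum_kd_k\sum_{j<k}2^jm_{2^j}$.
Hence \eqref{E_zeta} implies \eqref{E_compare} with $A=Y$.
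\end{example}

\begin{thebibliography}{DWW}

\bibitem[A0]{A0} J. Aaronson, \emph{An Introduction to Infinite Ergodic Theory},
Amer. Math. Soc., 1997.

\bibitem[AP]{AP} J. Aaronson, K. K. Park, \emph{Predictability, entropy and
information of infinite transformations}, Fund. Math. \textbf{206} (2009), 1--21.

\bibitem[AZ]{AZ} J. Aaronson, R. Zweim\"uller, \emph{Limit theory for some
positive stationary processes with infinite mean}, Ann. Inst. H. Poincar\'e
Probab. Statist. \textbf{50} (2014), 256--284.

\bibitem[Al1]{Al1} S. Alpern, \emph{Generic properties of measure preserving
homeomorphisms}, Lecture Notes in Math. \textbf{729}, Springer, 1979, 16--27.

\bibitem[Al2]{Al2} S. Alpern, \emph{Return times and conjugates of an antiperiodic
transformation}, Ergodic Theory Dynam. Systems \textbf{1} (1981), 135--143.

\bibitem[BT]{BT} D. Bansard-Tresse, \emph{The fractional Poisson process and other
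limit point processes for rare events in infinite ergodic theory},
arXiv:2411.19337.

\bibitem[BGT]{BGT} N. H. Bingham, C. M. Goldie, J. L. Teugels, \emph{Regular
Variation}, Cambridge Univ. Press, 1987.

\bibitem[BKS]{BKS} R. Burton, M. Keane, J. Serafin, \emph{Residuality of dynamical
morphisms}, Colloq. Math. \textbf{84/85} (2000), 307--317.

\bibitem[DWW]{DWW} A. Dvoretzky, A. Wald, J. Wolfowitz, \emph{Elimination of
randomization in certain statistical decision procedures and zero-sum two-person
games}, Ann. Math. Statist. \textbf{22} (1951), 1--21.

\bibitem[EHP]{EHP} S. Eigen, A. B. Hajian, V. S. Prasad, \emph{Universal
skyscraper templates for infinite measure preserving transformations}, Discrete
Contin. Dyn. Syst. \textbf{16} (2006), 343--360.

\bibitem[EP]{EP} S. J. Eigen, V. S. Prasad, \emph{Multiple Rokhlin tower theorem:
a simple proof}, New York J. Math. \textbf{3A} (1997), 11--14.

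\bibitem[G]{G} R. E. Gomory, \emph{Some polyhedra related to combinatorial
problems}, Linear Algebra Appl. \textbf{2} (1969), 451--558.

\bibitem[HL]{HL} F. Hoareau, F. Le Ma\^itre, \emph{On the Rokhlin lemma for
infinite measure-preserving bijections}, arXiv:2604.13802.

\bibitem[PSZ]{PSZ} F. P\`ene, B. Saussol, R. Zweim\"uller, \emph{Return- and
hitting-time limits for rare events of null-recurrent Markov maps}, Ergodic Theory
Dynam. Systems \textbf{37} (2017), 244--276.

\bibitem[RZ]{RZ} S. Rechberger, R. Zweim\"uller, \emph{Return- and hitting-time
distributions of small sets in infinite measure preserving systems}, Ergodic
Theory Dynam. Systems \textbf{40} (2020), 2239--2273.

\bibitem[T]{T} M. Thaler, \emph{Transformations on $[0,1]$ with infinite invariant
measures}, Israel J. Math. \textbf{46} (1983), 67--96.

\end{thebibliography}

\end{document}
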